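\documentclass{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Hl}{\{ H_\lambda \}_{\lambda \in \Lambda}}
\newcommand{\Am}{\{ A_\mu \}_{\mu \in {\rm M}}}
\newcommand{\Bn}{\{ B_\nu \}_{\nu \in {\rm N}}}
\newcommand{\og}{\overline{\gamma}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Relative Dehn functions via normal forms]{Relative Dehn functions of HNN--extensions and amalgamated products via normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Osin's estimates for relative Dehn functions of HNN--extensions and amalgamated products. It consists of a substitution and an induction based on the normal form theorems. In Osin's setting it also yields the sharper upper bound of Bigdely and Mart\'{\i}nez-Pedroza, with explicit constants.
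\end{abstract}

\maketitle

\section{Introduction}

Relative hyperbolicity can be characterized by the linear growth of a relative Dehn function \cite{RHG}. In \cite{Osin}, Osin estimated this function for HNN--extensions and amalgamated products along a peripheral subgroup, thereby extending combination theorems of Dahmani \cite{Dah}. Bigdely and Wise \cite{BW} later found a short proof of the relatively hyperbolic case by means of fine graphs. Bigdely and Mart\'{\i}nez-Pedroza \cite{BM} used such graphs to treat arbitrary relative Dehn functions and improved Osin's estimate. The purpose of this note is to derive Osin's theorems directly from the definitions and the classical normal form theorems.

We first recall the terminology. Consider a group $G$, an indexed collection $\Hl$ of its subgroups, and a set $X$ of letters, each of which represents an element of $G$. These data determine a homomorphism
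$$
F=F(X)\ast \left( \ast_{\lambda\in\Lambda} H_\lambda\right) \longrightarrow G .
$$
If it is onto and its kernel is normally generated by $\mathcal R\subseteq F$, then
\begin{equation}\label{pres}
\langle X,\; H_\lambda,\, \lambda\in\Lambda \mid \mathcal R\rangle
\end{equation}
is a {\it relative presentation} of $G$. It is {\it finite} if $X$ and $\mathcal R$ are finite; the set $\Lambda$ may be infinite. The {\it alphabet} of (\ref{pres}) is the disjoint union
$$
X^{\pm 1}\sqcup \bigsqcup_{\lambda\in\Lambda}(H_\lambda\setminus\{1\}).
$$
For $w\in F$, let $\Area_{\mathcal R}(w)$ be the least number of conjugates of elements of $\mathcal R^{\pm1}$ whose product in $F$ is $w$, or $\infty$ if there is no such product.

\begin{defn}
The {\it relative Dehn function} of (\ref{pres}) assigns to an integer $n\ge 0$ the supremum of $\Area_{\mathcal R}(W)$ over all words $W$ in the above alphabet that have at most $n$ letters and are trivial in $G$. It is {\it well--defined} if all its values are finite.
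\end{defn}

The notation $f\preceq g$ means that $f(n)\le C_1g(C_2n)+C_3n$ for some positive integers $C_1,C_2,C_3$ and all $n$. Passing to another finite relative presentation preserves well--definedness, and the two functions bound each other in the sense of $\preceq$ \cite[Theorem 2.34]{RHG}. The {\it superadditive closure} of $f$ is given by $\overline f(0)=0$ and
$$
\overline f(n)=\max\{ f(n_1)+\dots+f(n_r) \;:\; n_1+\dots+n_r=n,\ n_i\ge 1\} \qquad (n\ge 1).
$$
We prove the following two theorems.

\begin{thm}\label{HNN}
Let $H$ have a finite presentation relative to $\Hl\sqcup\{K\}$ with a well--defined relative Dehn function $\gamma$. Let $\iota\colon K\to H_\nu$ be a monomorphism, where $\nu\in\Lambda$. Then
$$
G=\langle H,t \mid t^{-1}kt=\iota(k),\ k\in K\rangle
$$
has a finite presentation relative to $\Hl$ whose relative Dehn function $\delta$ satisfies
$$
\delta(n)\le \og(n)\quad\text{for all } n.
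$$
In particular, $\delta$ is well--defined and $\delta\preceq\og\circ\og$.
\end{thm}

\begin{thm}\label{Amal}
Let $A$ and $B$ have finite presentations relative to $\Am\sqcup\{K\}$ and $\Bn$, with well--defined relative Dehn functions $\gamma_1$ and $\gamma_2$ respectively, and put $\gamma=\max\{\gamma_1,\gamma_2\}$. Let $\xi\colon K\to B_\eta$ be a monomorphism, where $\eta\in{\rm N}$. Then $P=A\ast_{K=\xi(K)}B$ has a finite presentation relative to $\Am\sqcup\Bn$ whose relative Dehn function $\delta$ satisfies
$$
\delta(n)\le \og(3n)\quad\text{for all } n.
$$
In particular, $\delta$ is well--defined and $\delta\preceq\og\circ\og$.
\end{thm}

A group is {\it hyperbolic relative to} a collection of subgroups when it has a finite relative presentation with a linearly bounded relative Dehn function. Since $\gamma(n)\le Cn$ for all $n$ implies $\og(n)\le Cn$, the combination theorems of Dahmani and Osin for these constructions follow.

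\begin{cor}
If $H$ in Theorem \ref{HNN} is hyperbolic relative to $\Hl\sqcup\{K\}$, then so is $G$ relative to $\Hl$. If $A$ and $B$ in Theorem \ref{Amal} are hyperbolic relative to the given collections, then so is $P$ relative to $\Am\sqcup\Bn$.
\end{cor}

Theorems 1.2 and 1.3 of \cite{Osin} assume that $K$ is finitely generated and give the bound $\og\circ\og$. For finite collections of subgroups, the removal of this assumption and the bound $\delta\preceq\og$ are due to Bigdely and Mart\'{\i}nez-Pedroza \cite[Theorem 1.6]{BM}. They also obtain lower bounds and allow the edge group to be a proper subgroup of $K$, which we do not consider here.

Thus our contribution is the proof. Osin spells elements of $K$ in a finite generating set and then has to control the lengths of $t$--bands. This takes surgery on van Kampen diagrams and an estimate for isolated components from \cite{RHG}. The argument of \cite{BM} passes through a characterization of well--defined relative Dehn functions by actions on fine graphs, and assembles such a graph for the new group from copies of the given ones. We need neither diagrams nor graphs. After $t\iota(k)t^{-1}$ is substituted for every $k\in K$, the relations $t^{-1}kt=\iota(k)$ hold in the free product and cost no area. Since $k$ and $\iota(k)$ are single letters, Britton's lemma then splits a trivial word into two trivial words without increasing the total length.

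The ingredients have precedents. The presentations produced by our substitutions appear in \cite[Section 2.2]{BM}. Induction on normal forms is a standard way to estimate ordinary Dehn functions; the closest instance we know is \cite[Lemma 4.7]{OS}, on HNN--extensions with finite associated subgroups (see also \cite{Brick} and \cite[Section 4]{Bri}). Finally, the sides of a $t$--band are already counted as single letters in one step of the proof in \cite{Osin}.

\section{Preliminaries}

\noindent {\bf Normal forms.} Our proofs rely on two classical facts, which hold for arbitrary HNN--extensions and amalgamated products \cite[Ch.~IV, Section 2]{LS}. We state them for the groups $G$ and $P$ above.

\begin{lem}[Britton's lemma]\label{Britton}
The group $H$ embeds in $G$. Suppose that $h_0t^{\e_1}h_1\cdots t^{\e_m}h_m=1$ in $G$, where $m\ge1$, $h_i\in H$ and $\e_i=\pm1$. Then this expression contains either $t^{-1}h_it$ with $h_i\in K$, or $th_it^{-1}$ with $h_i\in\iota(K)$.
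\end{lem}

\begin{lem}\label{NF}
The groups $A$ and $B$ embed in $P$. Suppose that $c_1\cdots c_m=1$ in $P$, where $m\ge2$ and the $c_i$ are taken alternately from $A$ and $B$. Then some $c_i$ taken from $A$ lies in $K$, or some $c_i$ taken from $B$ lies in $\xi(K)$.
\end{lem}

\noindent {\bf Two inequalities.} By the definition of area,
\begin{equation}\label{sub}
\Area_{\mathcal R}(fw'f^{-1}w'')\le \Area_{\mathcal R}(w')+\Area_{\mathcal R}(w'')
\end{equation}
for all $f,w',w''\in F$ and every $\mathcal R\subseteq F$. The function $\og$ is at least $\gamma$. It is superadditive and nonnegative, hence nondecreasing, so
\begin{equation}\label{super}
\og(a)+\og(b)\le\og(n)\quad\text{whenever } a+b\le n.
\end{equation}

\vspace{2mm}

\noindent {\bf Conventions and notation.} The number of letters in a word $W$ is $\|W\|$, and $\equiv$ stands for equality of words. We use the same symbol for a word and for the element of the free product that it spells. An element of a specified member of the collection of subgroups is viewed as a word of length at most $1$: it is a letter from that member if it is nontrivial, and the empty word otherwise.

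\section{Words over HNN--extensions}

In the setting of Theorem \ref{HNN}, let $\langle X,\, K,\, H_\lambda,\, \lambda\in\Lambda\mid\mathcal R\rangle$ be the given presentation of $H$, and let $\mathcal A$ be its alphabet. Put
$$
F=F(X\sqcup\{t\})\ast\left(\ast_{\lambda\in\Lambda}H_\lambda\right).
$$
Then $\mathcal R\subseteq F\ast K$, and words in $\mathcal A\sqcup\{t^{\pm1}\}$ spell elements of $F\ast K$. Let $\varphi\colon F\ast K\to F$ be the homomorphism that is the identity on $F$ and satisfies
$$
\varphi(k)=t\,\iota(k)\,t^{-1}\qquad (k\in K),
$$
where $\iota(k)$ is taken in the free factor $H_\nu$. Applying $\varphi$ to an element does not change its image in $G$.

\begin{lem}\label{main}
If a word $W$ in $\mathcal A\sqcup\{t^{\pm1}\}$ is trivial in $G$, then
$$
\Area_{\varphi(\mathcal R)}(\varphi(W))\le\og(\|W\|).
$$
\end{lem}

\begin{proof}
We use induction on the number of letters $t^{\pm1}$ in $W$. If there are none, then $W$ is trivial in $H$, because $H$ embeds in $G$. Hence $W$ equals in $F\ast K$ a product of at most $\gamma(\|W\|)$ conjugates of elements of $\mathcal R^{\pm1}$, and it suffices to apply $\varphi$.

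Otherwise Lemma \ref{Britton} gives
$$
W\equiv W_1\,t^{-\e}\,U\,t^{\e}\,W_2,
$$
where $U$ is a word in $\mathcal A$ that represents in $H$ an element $u\in K$ if $\e=1$, and an element $u\in\iota(K)\le H_\nu$ if $\e=-1$. Let $v=\iota(u)\in H_\nu$ in the first case and $v=\iota^{-1}(u)\in K$ in the second. The words
$$
W'\equiv Uu^{-1},\qquad W''\equiv W_1vW_2
$$
are trivial in $G$, and each has fewer letters $t^{\pm1}$ than $W$. We have deleted two letters and inserted at most two, so
$$
\|W'\|+\|W''\|\le\|W\|.
$$
For either value of $\e$, the definition of $\varphi$ gives $\varphi(v)=\varphi(t^{-\e}ut^{\e})$. Therefore
$$
\varphi(W)=f\,\varphi(W')\,f^{-1}\,\varphi(W'')\quad\text{in } F,\qquad\text{where } f=\varphi(W_1t^{-\e}).
$$
By (\ref{sub}), the inductive hypothesis and (\ref{super}),
\[
\Area_{\varphi(\mathcal R)}(\varphi(W))\le\og(\|W'\|)+\og(\|W''\|)\le\og(\|W\|).\qedhere
\]
\end{proof}

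\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{HNN}]
The natural map $F\ast K\to G$ is onto and kills $\mathcal R$. As $\varphi$ preserves images in $G$, the map $F\to G$ is onto and kills $\varphi(\mathcal R)$. Let $W$ be a word in the alphabet of the finite relative presentation
\begin{equation}\label{new}
\langle X\sqcup\{t\},\; H_\lambda,\, \lambda\in\Lambda\mid\varphi(\mathcal R)\rangle
\end{equation}
that is trivial in $G$. Then $\varphi(W)=W$, so $\Area_{\varphi(\mathcal R)}(W)\le\og(\|W\|)<\infty$ by Lemma \ref{main}. This shows both that (\ref{new}) presents $G$ and that $\delta(n)\le\og(n)$.

The last assertion follows from $\og\preceq\og\circ\og$, which is clear if $\gamma$ vanishes identically. If $\gamma(m)\ge1$ for some $m$, then $\og(mn)\ge n$, and hence $\og(n)\le\og(\og(mn))$ for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Amal}]
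Let $\langle X,\,K,\,A_\mu,\,\mu\in{\rm M}\mid\mathcal R_1\rangle$ and $\langle Y,\,B_\nu,\,\nu\in{\rm N}\mid\mathcal R_2\rangle$ be the given presentations of $A$ and $B$, with alphabets $\mathcal A$ and $\mathcal B$. This time put
$$
F=F(X\sqcup Y)\ast\left(\ast_{\mu\in{\rm M}}A_\mu\right)\ast\left(\ast_{\nu\in{\rm N}}B_\nu\right),\qquad
\mathcal R=\mathcal R_1\cup\mathcal R_2\subseteq F\ast K.
$$
Let $\varphi\colon F\ast K\to F$ be the identity on $F$ and send $k\in K$ to $\xi(k)\in B_\eta$. It preserves images in $P$, so the map $F\to P$ is onto and kills $\varphi(\mathcal R)$.

For a word $W$ in $\mathcal A\sqcup\mathcal B$, let $s(W)$ count the pairs of adjacent letters that belong to different alphabets. We show by induction on $s(W)$ that
\begin{equation}\label{amal}
\Area_{\varphi(\mathcal R)}(\varphi(W))\le\og\big(\|W\|+2s(W)\big)
\end{equation}
whenever $W$ is trivial in $P$. If $s(W)=0$, then $W$ is a word in one of the two alphabets and is trivial in the corresponding factor. So it equals in $F\ast K$ a product of at most $\gamma(\|W\|)$ conjugates of elements of $\mathcal R^{\pm1}$, and we apply $\varphi$.

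If $s(W)>0$, cut $W$ into maximal subwords written in a single alphabet. By Lemma \ref{NF}, $W\equiv W_1UW_2$, where $U$ is one of these subwords and represents an element $u\in K$ if it is written in $\mathcal A$, and an element $u\in\xi(K)\le B_\eta$ if it is written in $\mathcal B$. Let $v=\xi(u)\in B_\eta$ or $v=\xi^{-1}(u)\in K$ accordingly. The words $W'\equiv Uu^{-1}$ and $W''\equiv W_1vW_2$ are trivial in $P$. Since $v$ is empty or lies in the same alphabet as the letters next to $U$, we have
$$
s(W')=0,\qquad s(W'')\le s(W)-1,\qquad \|W'\|+\|W''\|\le\|W\|+2 .
$$
Moreover $\varphi(u)=\varphi(v)$, so $\varphi(W)=f\varphi(W')f^{-1}\varphi(W'')$ with $f=\varphi(W_1)$. Now (\ref{sub}), the inductive hypothesis and (\ref{super}) give (\ref{amal}).

Finally, let $W$ be a word in the alphabet of the finite relative presentation
$$
\langle X\sqcup Y,\; A_\mu,\,\mu\in{\rm M},\; B_\nu,\,\nu\in{\rm N}\mid\varphi(\mathcal R)\rangle
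$$
that is trivial in $P$. Then $\varphi(W)=W$ and $s(W)\le\|W\|$, so (\ref{amal}) bounds the area of $W$ by $\og(3\|W\|)$. Hence this is a presentation of $P$, and $\delta(n)\le\og(3n)$. As in the previous proof, $\delta\preceq\og\preceq\og\circ\og$.
\end{proof}

\end{document}
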